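\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Online Bipartite Matching with Size-Based Delays}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
In online min-cost bipartite perfect matching with size-based delays (MBPMD-Size), $m$ positive and negative requests arrive over time in an $n$-point metric space. An algorithm pays the distance for each pair of opposite requests that it matches. In every step it also pays a monotone function, revealed online, of the number of waiting requests. For requests without signs, Gan, Sun and Umboh showed that the competitive ratio is $\Theta(2^n)$ for deterministic algorithms and $O(n^2)$ for randomized ones. They left the bipartite problem open, and no bound depending only on $n$ was known for it.

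We show that such bounds exist, and we determine them up to the constant in the top exponent. The worst-case ratio over $n$-point metrics is triply exponential in $n$ for deterministic algorithms and doubly exponential for randomized algorithms. Signs thus raise both ratios by two exponentials.

The upper bounds rest on a result of independent interest: \emph{quasiconvex} functions can be chased competitively in every $d$-dimensional normed space. We give a $d^{O(d)}$-competitive deterministic algorithm, and a lower bound of $2^d$ that contrasts with the ratio $d+1$ known for convex functions.
\end{abstract}

\section{Introduction}

Many online problems change character once requests may be kept waiting. Waiting lets an algorithm gather information and serve requests together. It is also charged for, so the algorithm must weigh one cost against the other without knowing what will arrive.

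Matching is among the most studied problems of this kind. In min-cost perfect matching with delays (MPMD), introduced by Emek, Kutten and Wattenhofer~\cite{EKW}, $m$ requests arrive over time in an $n$-point metric space and have to be paired up. Each pair costs the distance between its members, and unmatched requests incur a delay cost. In the bipartite version, MBPMD~\cite{Ashlagi}, every request is positive or negative, and only opposite requests may be paired. This is the version that describes two-sided markets, such as drivers and passengers.

\subparagraph{Delay costs.} In the original model, each pending request costs one unit per unit of time. Deryckere and Umboh~\cite{DU} proposed \emph{size-based} delays, where the charge in step $t$ is $f_t(N)$. Here $N$ is the number of pending requests, and $f_t$ is a monotone function that the algorithm learns only in step $t$. This covers linear delay, and also service agreements that penalize a backlog above a changing limit.

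\subparagraph{Competitive ratios: $n$ vs $m$.} On a fixed metric the input can be arbitrarily long, so one wants ratios that do not depend on $m$. Gan, Sun and Umboh~\cite{GSU} obtained such ratios for size-based delays without signs. There, two requests at one point can be matched for free. One bit per point therefore describes the situation, and the problem becomes a metrical task system (MTS) with $2^{n-1}$ states. With signs, any number of requests can pile up at a point, and there are infinitely many states. Gan, Sun and Umboh point out this obstacle and pose the bipartite case as an open problem. It was not known whether its ratio is bounded by any function of $n$.

\subsection{Our Contributions}

\subparagraph{Bipartite size-based delay (MBPMD-Size).} We answer the question for both deterministic and randomized algorithms.

\begin{theorem}\label{thm:det}
On every $n$-point metric, MBPMD-Size has a deterministic algorithm with competitive ratio $2^{2^{2^{O(n)}}}$. On some $n$-point metric, every deterministic algorithm has ratio $2^{2^{2^{\Omega(n)}}}$.
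\end{theorem}

\begin{theorem}\label{thm:ran}
On every $n$-point metric, MBPMD-Size has a randomized algorithm with competitive ratio $2^{2^{O(n)}}$ against an oblivious adversary. On some $n$-point metric, every randomized algorithm has ratio $2^{2^{\Omega(n)}}$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & Without signs~\cite{GSU} & Bipartite, previous & Bipartite, this paper\\
\midrule
Deterministic & $\Theta(2^n)$ & $O(2^m)$ & $2^{2^{2^{\Theta(n)}}}$\\
Randomized & $\Omega(n)$ and $O(n^2)$ & $O(m^4)$ & $2^{2^{\Theta(n)}}$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for size-based delays. The middle column comes from adapting~\cite{DU}, as noted in~\cite{GSU}. The last column is the worst case over $n$-point metrics.}
\end{table}

Both lower bounds hold on a weighted star. They use only delay functions that charge a fixed penalty when the backlog exceeds a threshold. Unlike the bounds of~\cite{GSU}, they do not hold on every metric. The next theorem shows that widely separated distances are needed.

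\begin{theorem}\label{thm:aspect}
On every $n$-point metric of aspect ratio $\Delta$, MBPMD-Size has a deterministic algorithm with ratio $\Delta\cdot n^{O(n^2)}$ and a randomized algorithm with ratio $\Delta\cdot n^{O(n)}$.
\end{theorem}

\subparagraph{Chasing quasiconvex functions.} In function chasing, an algorithm sees a cost function $f_t$ on a normed space, moves to a point $x_t$, and pays $\|x_t-x_{t-1}\|+f_t(x_t)$. For convex functions in dimension $d$, ratio $d+1$ is achievable~\cite{Sellke}. Size-based delays lead to functions that are only \emph{quasiconvex}: their sublevel sets are convex. The simplest example is a convex constraint that may be violated for a fixed penalty. To our knowledge, no ratio depending only on $d$ was known for this class.

\begin{theorem}\label{thm:qc}
In every $d$-dimensional normed space, lower semicontinuous quasiconvex functions with values in $[0,\infty]$ can be chased deterministically with ratio $d^{O(d)}$ and no additive term. In every such space, no deterministic algorithm has ratio below $2^d$.
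\end{theorem}

\subsection{Our Techniques}

\subparagraph{Upper bounds for MBPMD-Size.} The net effect of all matches so far is a point of an $(n-1)$-dimensional lattice, and the delay cost is a quasiconvex function of that point. We first drop integrality and apply \cref{thm:qc}. The fractional solution cannot simply be rounded, since moving one unit may raise the delay cost from $0$ to $\infty$. Instead we run an MTS algorithm on a box of lattice points that travels with it.

The main work is to show that the box contains a cheap lattice path. The path we build lies between the fractional solution and the optimum across every cut of the metric. Moreover, its expensive coordinates never react to changes in cheaper ones. We obtain both properties by eliminating one coordinate at a time, as in Fourier--Motzkin elimination. Each elimination squares the coefficients, which gives two exponentials. Clearing denominators gives the third, and a randomized MTS algorithm removes it again.

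\subparagraph{Lower bounds for MBPMD-Size.} Each of these exponentials is unavoidable. A single step can impose a linear inequality with $0/1$ coefficients on the lattice point. Cycling through several steps imposes their conjunction. A coordinate that is nearly free to move acts as an existentially quantified variable, which can be reused from one conjunct to the next.

Nesting these operations, we force $v=qu$ for doubly exponential $q$ using $O(n)$ points. Congruences modulo all such $q$ then confine one coordinate to an arbitrary set of doubly exponential size, within a triply exponential range. Lower bounds for chasing small sets finish the proof. Repeated squaring with reused variables goes back to the lower bound of Fischer and Rabin~\cite{FR} for Presburger arithmetic. Our upper bound likewise parallels the triply exponential quantifier elimination of Oppen~\cite{Oppen}.

\subparagraph{Quasiconvex functions.} Suppose two cheap paths stay on opposite sides of a hyperplane. The point where the segment between them meets the hyperplane then traces a cheap path too. So we run a lower-dimensional algorithm on each of $O(d)$ hyperplanes until that hyperplane has become expensive. This confines all cheap paths to a small ball. Recursion on hyperplanes, and phases that track cheap paths, come from work on convex body chasing by Bansal et al.~\cite{BBEKU} and Bubeck et al.~\cite{BLLS}.

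\subsection{Related Works}

\subparagraph{Linear delay.} Randomized $O(\log n)$-competitive algorithms are known for MPMD~\cite{ACK} and MBPMD~\cite{Ashlagi}. Ashlagi et al.~\cite{Ashlagi} proved lower bounds of $\Omega(\log n/\log\log n)$ and $\Omega(\sqrt{\log n/\log\log n})$, respectively. Following Dufay and Wattenhofer~\cite{DW}, deterministic $O(\log m)$-competitive algorithms were found by Ahmadian et al.~\cite{Ahmadian} for MPMD and by Kuo~\cite{Kuo} for both versions. For linear delay, then, the same upper bounds are known with and without signs.

\subparagraph{Other delay functions.} Azar, Ren and Vainstein~\cite{ARV} obtained ratio $O(\log n)$ for concave delays, again for both versions. Convex delays on uniform metrics are studied in~\cite{Liu,GSU}, and delay functions that differ between requests in~\cite{Noncrossing}. The first reduction from size-based delays to MTS is that of~\cite{DU}, with one state for each possible set of matched requests.

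\subparagraph{Chasing problems.} Convex body chasing was posed by Friedman and Linial~\cite{FL}. The first competitive algorithm in all dimensions had ratio $2^{O(d)}$~\cite{BLLS}, and linear ratios followed~\cite{AGGT,Sellke}. Chasing sets of at most $k$ points has exponential deterministic and polynomial randomized lower bounds~\cite{Fiat,Ramesh,BCR}.

\subparagraph{Paper organization.} \Cref{sec:prelim} collects the tools we need. \Cref{sec:main} proves \cref{thm:det,thm:ran,thm:aspect}, using the algorithm of \cref{thm:qc} as a black box. \Cref{sec:qc} proves \cref{thm:qc}, and \cref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

All problems below ask for a \emph{path} $z=(z_0,z_1,\dots)$ in a metric space, where $z_t$ is chosen after a cost function $c_t$ is revealed. The path pays a service cost $\sum_t c_t(z_t)$ and a movement cost $\sum_t\dist(z_{t-1},z_t)$. We write $\cost(z)$ for their sum. A competitive guarantee may include an additive constant depending only on the metric. We write $a^+=\max\{a,0\}$.

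An MTS is such a problem on a finite metric with arbitrary nonnegative costs.

\begin{theorem}[\cite{BLS,BCLL}]\label{thm:mts}
Every MTS with $N\ge2$ states has a deterministic $(2N-1)$-competitive algorithm and a randomized $O(\log^2N)$-competitive algorithm.
\end{theorem}

Infinite costs are allowed as long as some state has finite cost. Indeed, one can replace $c(s)$ by $\min_{s'}(c(s')+2\dist(s,s'))$ and serve the request by a round trip.

\begin{lemma}[Lazy rounding]\label{lem:lazy}
Given reals $a_0=0,a_1,\dots$ online, one can output integers $\bar a_0=0,\bar a_1,\dots$ with $|\bar a_t-a_t|<1$ and $\sum_t|\bar a_t-\bar a_{t-1}|\le\sum_t|a_t-a_{t-1}|$.
\end{lemma}
\begin{proof}
Move $\bar a$ towards $a_t$ by $\lfloor|a_t-\bar a_{t-1}|\rfloor$. Then
\[|\bar a_t-\bar a_{t-1}|+|\bar a_t-a_t|\le|\bar a_{t-1}-a_{t-1}|+|a_t-a_{t-1}|,\]
and we sum over $t$.
\end{proof}

In \emph{$(k,M)$-set chasing}, a server starts at $0$. Each request is a nonempty set of at most $k$ integers in $[-M,M]$, and the server must move to one of them. We need the known type of lower bound on a line of bounded length, so we include proofs. They adapt the recursive constructions of~\cite{Fiat,Ramesh}, and the option to quit is the escape price of~\cite{BCR}.

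\begin{lemma}\label{lem:sets}
Let $k$ be sufficiently large and $M=2^{k^2}$. The following hold for $(k,M)$-set chasing.
\begin{enumerate}
\item For every deterministic algorithm and every $T$, there are $T$ requests on which $\ALG\ge T/2$ and $\OPT\le2^{3-k}\ALG+M$.
\item There are $U\ge1$ and a distribution on sequences of one fixed length, each ending with $\{0\}$, on which every algorithm has expected cost at least $U$ and the expected optimum is $O(U/\sqrt k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\beta=2^k$. For a string $\tau$ of at most $k$ signs, let $c(\tau)=\sum_i\tau_i\beta^{k-i}$. The adversary keeps a string $s\in\{\pm1\}^k$ such that the server is at $c(\tau)$ for some prefix $\tau$ of $s$. It requests the points $p_j=c(s_1,\dots,s_{j-1},-s_j)$ for $1\le j\le k$. If the server moves to $p_j$, it pays at least $\beta^{k-j}/2$, and the adversary flips $s_j$.

For each $\sigma\in\{\pm1\}^{k-1}$, keep an offline server at $p_i$, where $i$ is the first index at which $\sigma$ and $s$ differ, or $i=k$ if there is none. Suppose $s_j$ flips with $j<k$. Only servers with $\sigma_{<j}=s_{<j}$ move. Both before and after the flip, such a server is at a point $c(\tau)$ with $\tau$ extending $\sigma_{\le j}$, so it moves at most $4\beta^{k-j-1}$. If $s_k$ flips, a single server moves by $2$. In both cases the offline servers together move at most $2\beta^{k-j}$. The best of them therefore pays at most $4\ALG/2^{k-1}+M$.

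(2) Let $T$ be the largest even number below $k$. Put $U_0=E_0=2$, and let
\[U_j=TU_{j-1}/2,\qquad E_j=U_j+E_{j-1}\le2U_j.\]
We define random games $G_j$, each with a center $c$. The game $G_0$ requests $\{c+1\}$ and then $\{c\}$. The game $G_j$ first requests the two points $c\pm E_{j-1}$, and then plays $T$ rounds. In each round it picks one of the two points uniformly and plays a fresh copy of $G_{j-1}$ centered there, adding the other point to every request. Finally it requests $\{c\}$. By induction, $G_j$ uses sets of at most $j+1$ points, all within distance $E_j$ of $c$.

We claim that an algorithm that starts at $c$, and may quit at any time for the price $E_j$, pays at least $U_j$ in expectation. This is clear for $j=0$. For $j\ge1$, if the algorithm quits, assign $E_{j-1}$ of the price to the current round, if any, and $U_{j-1}/2$ to each later round. Consider a round that starts before the algorithm has quit. The algorithm is at one of the two points, and this is the chosen one with probability $1/2$. Moving from that copy of $G_{j-1}$ to the other point costs at least $E_{j-1}$, so it counts as quitting the copy. By induction, every round thus accounts for at least $U_{j-1}/2$ in expectation, which proves the claim.

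Offline, we go to the side that is chosen less often. Its expected number of rounds is at most $T/2-\sqrt T/4$. If $r_jU_j$ is the expected offline cost of $G_j$, then $r_0=1$ and
\[r_j\le\Bigl(1-\frac1{2\sqrt T}\Bigr)r_{j-1}+\frac8T.\]
Hence $r_T\le16/\sqrt T+e^{-\sqrt T/2}$. Use $G_T$ centered at $0$, and note that $E_T\le M$.
\end{proof}

\section{Reductions between MBPMD-Size and Task Systems}\label{sec:main}

\subsection{Definition and Property of MBPMD-Size}

The metric $(V,\dist)$, with $|V|=n\ge2$, is known in advance. In step $t$, some signed requests arrive and a nondecreasing function $f_t:\mathbb N\to[0,\infty]$ is revealed. The algorithm matches any number of pairs of opposite pending requests and pays their distances. It then pays $f_t(N)$, where $N$ requests remain pending.

Let $R_t(v)$ be the number of positive requests minus the number of negative requests that have arrived at $v$ by step $t$. For $x\in\R^V$ and $S\subseteq V$, write $x(S)=\sum_{v\in S}x(v)$. We assume $f_t(|R_t(V)|)<\infty$, so that every step can be served. To require a perfect matching, the input ends with a step in which $R_t(V)=0$ and $f_t(N)=\infty$ for $N>0$. Note that the adversary can make $R_1,R_2,\dots$ any integer vectors it likes.

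Let $\Lambda=\{z\in\Z^V:z(V)=0\}$. The \emph{transport norm} $\|z\|$ is the least cost of writing $z\in\Lambda$ as a sum of vectors $\one_a-\one_b$, each costing $\dist(a,b)$. The \emph{lattice problem} asks for a path in $\Lambda$ that starts at $0$, with this norm and the costs
\[c_t(z)=f_t(\|R_t-z\|_1).\]

\begin{lemma}\label{lem:equiv}
Any solution of MBPMD-Size can be converted online into a solution of the lattice problem of no greater cost, and conversely.
\end{lemma}
\begin{proof}
Given a matching solution, let $z_t$ be the sum of $\one_a-\one_b$ over the pairs matched so far, where the positive request is at $a$ and the negative one at $b$. At least $\|R_t-z_t\|_1$ requests are pending, and the matches of step $t$ cost at least $\|z_t-z_{t-1}\|$.

Conversely, given a path, we maintain signed tokens whose net count is $R_t-z_t$. Each token is linked either to a pending request of its own sign or to a token of the opposite sign. Each link has a length that is at least the distance between its ends.

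An arrival creates a token joined to the new request by a link of length $0$. Each term $\one_a-\one_b$ in an optimal decomposition of $z_t-z_{t-1}$ creates a negative token at $a$ and a positive token at $b$, joined by a link of length $\dist(a,b)$. Whenever two opposite tokens share a point, we delete them and concatenate their links, discarding the link if they were joined to each other. If the new link joins two requests, they have opposite signs, and we match them.

The matches cost at most the total length of all links created, which is the movement cost. After step $t$ there are $\|R_t-z_t\|_1$ tokens, and each pending request has its own token. So the delay cost is at most $c_t(z_t)$.
\end{proof}

From now on we work with the lattice problem.

\subsection{Construction of a Shrinking Map}

We call a linear form on $\R^d$ \emph{$K$-bounded} if its coefficients are integers in $[-K,K]$. The next lemma pulls every point a bounded distance towards the origin, as seen by all $1$-bounded forms at once. It does so one coordinate at a time.

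\begin{lemma}\label{lem:shrink}
There are a map $h:\R^d\to\R^d$ and positive integers $C\le2^{2^{O(d)}}$ and $P\le2^{2^{2^{O(d)}}}$ such that:
\begin{enumerate}
\item $\ell(h(x))\le(\ell(x)-d)^+$ for every $1$-bounded form $\ell$, and in particular $h(0)=0$;
\item $\|h(x)-x\|_\infty\le C$;
\item $h_i$ depends only on $x_1,\dots,x_i$ and is $C$-Lipschitz for $\|\cdot\|_\infty$;
\item $P\,h(x)\in\Z^d$ for all $x\in\Z^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $K_d=1$ and $S_d=d$, and let $K_{i-1}=2K_i^2$ and $S_{i-1}=2K_i^2S_i$. All these numbers are at most $2^{2^{O(d)}}$. We define $h_1,\dots,h_d$ in turn so that
\begin{equation}\label{eq:inv}
\ell(h(x))\le(\ell(x)-S_i)^+\quad\text{for every $K_i$-bounded form $\ell$ in the first $i$ coordinates.}
\end{equation}
This is trivial for $i=0$, and for $i=d$ it is the first property.

Suppose $h_1,\dots,h_{i-1}$ are defined. Write $h$ for the vector of their values at $x$. Let $\mathcal R$ be the set of forms $\ell'/c$, where $\ell'$ is a $K_i$-bounded form in the first $i-1$ coordinates and $c\in\{1,\dots,K_i\}$. Put
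\[
\mathrm{lo}=\max_{r\in\mathcal R}\Bigl(r(h)-(r(x)-x_i-S_i)^+\Bigr),\qquad
\mathrm{hi}=\min_{r\in\mathcal R}\Bigl(r(h)+(x_i-r(x)-S_i)^+\Bigr).
\]
Take $r,\tilde r\in\mathcal R$ with denominators $c,\tilde c$. The form $c\tilde c(r-\tilde r)$ is $K_{i-1}$-bounded, and $S_{i-1}/(c\tilde c)\ge2S_i$. So \eqref{eq:inv} for $i-1$ gives
\[
r(h)-\tilde r(h)\le(r(x)-\tilde r(x)-2S_i)^+\le(r(x)-x_i-S_i)^++(x_i-\tilde r(x)-S_i)^+.
\]
Hence $\mathrm{lo}\le\mathrm{hi}$. We let $h_i(x)$ be the point of $[\mathrm{lo},\mathrm{hi}]$ nearest to $x_i$.

To check \eqref{eq:inv}, let $c$ be the coefficient of $x_i$ in $\ell$. If $c=0$, use the induction hypothesis. Otherwise $\ell(x)=c(x_i-r(x))$ for some $r\in\mathcal R$. For $c>0$ the inequality $h_i\le\mathrm{hi}$, and for $c<0$ the inequality $h_i\ge\mathrm{lo}$, gives $\ell(h(x))\le(\ell(x)-|c|S_i)^+$.

For the second property, suppose $|h_j-x_j|\le E$ for all $j<i$. Then $\mathrm{hi}\ge x_i-S_i-dK_iE$ and $\mathrm{lo}\le x_i+S_i+dK_iE$. Thus $|h_i-x_i|\le S_i+dK_iE$.

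For the third, suppose the earlier coordinates are $L$-Lipschitz. Maxima and minima preserve Lipschitz bounds, so $h_i$ is $(dK_i(L+1)+1)$-Lipschitz. Both recurrences stay below $2^{2^{O(d)}}$ over $d$ steps.

Finally, for integer $x$, induction shows that $h_i(x)$ is a multiple of $1/(K_1!\cdots K_i!)$. Take $P=K_1!\cdots K_d!$.
\end{proof}

\subsection{From MBPMD-Size to MTS}

\subparagraph{Coordinates.} Let $d=n-1$. Root a minimum spanning tree of $V$, and order its edges so that their lengths satisfy $w_1\ge\dots\ge w_d$. For $z$ with $z(V)=0$, let $z_i$ be the sum of $z$ over the subtree below edge $i$. This identifies $\Lambda$ with $\Z^d$ and its real span with $\R^d$. We write $z_t$ for the point of a path at step $t$ when no confusion can arise.

Put $|z|_w=\sum_iw_i|z_i|$. The tree path between $a$ and $b$ has at most $d$ edges, each of length at most $\dist(a,b)$. So $\|z\|\le|z|_w\le d\|z\|$ on $\Lambda$. At the loss of a factor $d$, we measure all movement in $|\cdot|_w$.

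Extend the costs to $\R^d$ by $c_t(y)=f_t(\lceil\|R_t-y\|_1\rceil)$. The sublevel sets of $c_t$ are closed and convex, so \cref{thm:qc} applies.

\begin{observation}\label{obs:between}
If $\ell(z')\le\max\{\ell(y),\ell(z)\}$ for every $1$-bounded form $\ell$, then $c_t(z')\le\max\{c_t(y),c_t(z)\}$.
\end{observation}
\begin{proof}
We have $\|R_t-z\|_1=R_t(V)+2\max_{S\subseteq V}(z(S)-R_t(S))$. Each $z(S)$ is a $1$-bounded form, namely a signed sum of the coordinates of the tree edges that cross $S$.
\end{proof}

\subparagraph{Construction of the MTS instance.} Let $C$ and $P$ be as in \cref{lem:shrink}, and let $Q=P(C+1)+1$. The algorithm does the following in step $t$.
\begin{enumerate}
\item It gives $c_t$ to the algorithm of \cref{thm:qc}, started at $0$, and obtains $y_t\in\R^d$.
\item It rounds each coordinate of $y_t$ lazily (\cref{lem:lazy}) and obtains $a_t\in\Z^d$.
\item It gives the cost function $s\mapsto c_t(a_t+s)$ to an MTS algorithm on the box $\{-Q,\dots,Q\}^d$, started at $0$, and obtains $s_t$.
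\item It moves to $a_t+s_t$.
\end{enumerate}

\begin{lemma}\label{lem:box}
For every lattice path $z$ starting at $0$, the MTS instance has a solution of cost $O(dC)(\cost(y)+\cost(z))$.
\end{lemma}
\begin{proof}
Let $D_t=(y_t-z_t)/P$, and let $\bar D_t$ be its coordinatewise lazy rounding. Put
\[z'_t=z_t+P\,h(\bar D_t)\in\Z^d.\]
Then $z'_0=0$ and $\|z'_t-y_t\|_\infty\le P(C+1)$. So $z'_t-a_t$ lies in the box, and we use it as the MTS solution.

For a $1$-bounded form $\ell$ we have $\ell(\bar D_t)\le\ell(D_t)+d$. Therefore
\[\ell(z'_t)-\ell(z_t)\le P(\ell(\bar D_t)-d)^+\le(\ell(y_t)-\ell(z_t))^+.\]
By \cref{obs:between}, the service cost is at most that of $y$ plus that of $z$.

Let $m_j$ be the total variation of coordinate $j$ of $y-z$. Coordinate $j$ of $P\bar D$ has total variation at most $m_j$. By the third property in \cref{lem:shrink}, coordinate $i$ of $P\,h(\bar D)$ has total variation at most $C\sum_{j\le i}m_j$. As $w_i\le w_j$ for $j\le i$, the movement cost of $P\,h(\bar D)$ is at most $dC\sum_jw_jm_j$. This is at most $dC(\cost(y)+\cost(z))$. It remains to add the movement of $z$ and of $a$, and the latter is at most that of $y$.
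\end{proof}

\begin{proof}[Proof of the upper bounds in \cref{thm:det,thm:ran}]
Let $z$ be an optimal lattice path. By \cref{thm:qc}, $\cost(y)\le d^{O(d)}\cost(z)$. Our algorithm pays at most the cost of the MTS algorithm plus the movement of $a$. By \cref{lem:box}, its ratio is at most $d^{O(d)}C$ times the MTS ratio for $N=(2Q+1)^d$ states.

The MTS instance is a deterministic function of the input, so both parts of \cref{thm:mts} apply. Since $C$ and $\log N$ are at most $2^{2^{O(n)}}$, the bounds follow.
\end{proof}

\begin{proof}[Proof of \cref{thm:aspect}]
We use the sensitivity theorem of Cook, Gerards, Schrijver and Tardos~\cite{CGST} with the zero objective. Let $A$ be an integer matrix with $d$ columns and all subdeterminants at most $B$ in absolute value. The theorem says that if $Ag\le b'$ has an integer solution, then every integer solution of $Ax\le b$ is within $\ell_\infty$-distance $dB(\|b-b'\|_\infty+2)$ of one.

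Let the rows of $A$ be the $1$-bounded forms, so that $B\le d^{d/2}$. For $x\in\Z^d$, take $b_\ell=\ell(x)^+$ and $b'_\ell=(\ell(x)-d)^+$. The two systems are solved by $x$ and by $0$, respectively. We obtain $h(x)\in\Z^d$ satisfying the first two properties of \cref{lem:shrink} with $C=d^{O(d)}$.

For distinct $x,x'\in\Z^d$ we then have $\|h(x)-h(x')\|_\infty\le(2C+1)\|x-x'\|_\infty$. Hence $|h(x)-h(x')|_w\le d\Delta(2C+1)|x-x'|_w$. The proof of \cref{lem:box} now works with $P=1$ and an extra factor $\Delta$. The box has $n^{O(n^2)}$ points, and \cref{thm:mts} gives both bounds.
\end{proof}

\subsection{From Set Chasing to MBPMD-Size}

The metric is now a star with $n-1$ leaves, which we call \emph{variables}. The \emph{weight} of a variable is its distance from the center. A point of $\Lambda$ is an arbitrary assignment of integers to the variables, with the center balancing the sum. Changing a variable by one costs its weight. We use the same letter for a variable and its value.

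A \emph{block} is a finite sequence of steps $(R_t,f_t)$. A step is \emph{empty} if $f_t=0$.

\begin{definition}
Let $X$ be a set of variables, called helpers, and let $K$ be a condition on the other variables. A block \emph{enforces} $K$ with price $H$, slack $\eps$ and range $M$ if the following hold.
\begin{description}
\item[(E1)] Every path that pays less than $H$ during the block satisfies $K$ in at least one of its steps.
\item[(E2)] Take any state that satisfies $K$, with all helpers $0$ and all other variables in $[-M,M]$. From it, some path crosses the block at cost at most $\eps$, changes only helpers, and ends in the same state.
\end{description}
A finite family of conditions is \emph{$X$-enforceable} if, for all positive weights outside $X$ and all $H,\eps,M>0$, one can choose positive weights on $X$ so that each member is enforced by some block.
\end{definition}

A \emph{basic inequality} says that a sum of distinct variables is at most, or at least, a given integer.

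\begin{lemma}\label{lem:basic}
For all weights, a basic inequality is enforced by a single step, with any price and range and with slack $0$.
\end{lemma}
\begin{proof}
Since $z(V)=0$, the inequality has the form $z(S)\le b$ for some $S\subseteq V$. Let $M'=n\lceil M\rceil+|b|$. Let $R$ be $-M'$ on $S$ and $M'$ elsewhere. For all $z\in\Lambda$,
\[\|R-z\|_1\ge nM'+2z(S),\]
with equality when no entry of $z$ exceeds $M'$ in absolute value. Let $f(N)=H$ for $N>nM'+2b$, and $f(N)=0$ otherwise. Every state violating the inequality pays $H$. Every state in range that satisfies it pays nothing.
\end{proof}

The next lemma is the key step. It lets all conjuncts share the same helpers.

\begin{lemma}\label{lem:closure}
Let $\mathcal F$ be $X$-enforceable, and let $Y$ be a possibly empty set of variables disjoint from $X$. Consider a finite family of conditions of the form
\[\text{there are integer values of $Y$ such that }K_1\wedge\dots\wedge K_p,\]
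where each $K_i$ is in $\mathcal F$ or is a basic inequality outside $X$. This family is $(X\cup Y)$-enforceable.
\end{lemma}
\begin{proof}
Fix $H$, $\eps$, $M$ and the weights outside $X\cup Y$. For each condition and each of the finitely many assignments in range that satisfy it, fix witnessing values of $Y$. Let $\tilde M\ge M$ bound their absolute values. Choose the weights on $Y$ so small that moving $Y$ to any witness and back costs at most $\eps/2$.

Let $w$ be the least weight outside $X$, let $N=\lceil H/w\rceil$, and let $p^*$ be the largest number of conjuncts. Choose the weights on $X$ so that every $K_i$ has a block with price $H$, slack $\eps/(2p^*N)$ and range $\tilde M$. The new block consists of an empty step, then $N$ rounds, then another empty step. Each round plays the blocks for $K_1,\dots,K_p$ in order.

For (E1), take a path that pays less than $H$. In some round it changes no variable outside $X$, as otherwise it would pay at least $Nw\ge H$. During this round it satisfies each $K_i$ at some step. The $K_i$ depend only on variables outside $X$, so it satisfies all of them at once.

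For (E2), move $Y$ to the witness in the first step, follow the paths given by (E2) for the inner blocks, and reset $Y$ in the last step.
\end{proof}

Let $L=\lfloor(n-4)/3\rfloor$, with $n$ large. We name the variables $x$, $y$, $y'$ and $a_j,b_j,c_j$ for $1\le j\le L$, leaving at most two unused. Let $X_j=\{a_i,b_i,c_i:i\le j\}$ and $q_{\max}=2^{2^{L-2}}$.

\begin{lemma}\label{lem:mult}
The conditions $y'=qy$, for $2\le q\le q_{\max}$, form an $X_L$-enforceable family.
\end{lemma}
\begin{proof}
Let $A_0=\{0,-1\}$ and $A_{j+1}=\{-(q_1q_2+q_3):q_1,q_2,q_3\in A_j\}$. We show that the conditions $v=qu$, for $q\in A_j$ and distinct variables $u,v\notin X_j$, form an $X_j$-enforceable family.

For $j=0$, each is a conjunction of two basic inequalities. For the inductive step, $v=-(q_1q_2+q_3)u$ holds if and only if there are $a_{j+1},b_{j+1},c_{j+1}$ with
\[a_{j+1}=q_1u,\qquad b_{j+1}=q_2a_{j+1},\qquad c_{j+1}=q_3u,\qquad v+b_{j+1}+c_{j+1}=0.\]
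\Cref{lem:closure} applies in both cases.

Now $A_1=\{-1,0,1\}$. If $A_j$ contains all integers of absolute value at most $q$, then $A_{j+1}$ contains all integers of absolute value at most $q^2+q$. So $A_2$ contains $[-2,2]\cap\Z$, and $A_L$ contains $[-q_{\max},q_{\max}]\cap\Z$.
\end{proof}

Put $k=\lfloor q_{\max}^{1/3}/2\rfloor=2^{2^{\Omega(n)}}$ and $M=2^{k^2}$.

\begin{lemma}\label{lem:sieve}
The conditions $x\in A$, for all nonempty sets $A$ of at most $k$ integers in $[-M,M]$, form an $(X_L\cup\{y,y'\})$-enforceable family.
\end{lemma}
\begin{proof}
Let $2\le q\le q_{\max}$ and $0\le r<q$. Then $x\not\equiv r\pmod q$ holds if and only if there are $y,y'$ with
\[y'=qy\qquad\text{and}\qquad r+1\le x+y'\le r+q-1.\]
By \cref{lem:closure,lem:mult}, these non-congruences are $(X_L\cup\{y,y'\})$-enforceable.

Consider the conjunction of $-M\le x\le M$ with all non-congruences that hold for every element of $A$. Every $x\in A$ satisfies it. Now let $x\in[-M,M]\setminus A$. Using the bound $\operatorname{lcm}(1,\dots,q)\ge2^q$ for $q\ge7$~\cite{Nair}, we get
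\[0<\prod_{a\in A}|x-a|\le(2M)^k<2^{q_{\max}}\le\operatorname{lcm}(1,\dots,q_{\max}).\]
So some $q\le q_{\max}$ does not divide the product. Modulo this $q$, no element of $A$ has the residue of $x$, and $x$ violates the conjunction. The conjunction is therefore equivalent to $x\in A$. Apply \cref{lem:closure} with $Y=\emptyset$.
\end{proof}

\begin{proof}[Proof of the lower bounds in \cref{thm:det,thm:ran}]
Give $x$ and the unused variables weight $1$. Let $\eps$ be at most $2^{-k}$ and at most the inverse of the sequence length in \cref{lem:sets}(2). Choose the other weights by \cref{lem:sieve}, with price $4M$, slack $\eps$ and range $M$. This fixes the star.

We turn a $(k,M)$-set chasing sequence of $T$ requests into an instance of the lattice problem. Each request $A$ becomes an empty step followed by the block for $x\in A$. The instance ends with $R_t=0$ and the step that requires a perfect matching. Offline, we can let $x$ follow an optimal server and use (E2). So the optimum of this instance is at most
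\begin{equation}\label{eq:opt}
\OPT_{\mathrm{set}}+\eps T+M.
\end{equation}

An online algorithm for the lattice problem yields one for set chasing, as follows. On request $A$, simulate its steps. If $x\in A$ in one of them, move the server to that value of $x$. Otherwise move it to any point of $A$. In the second case the simulated algorithm has paid at least $4M$ by (E1), which covers the server's moves into and out of that point. All other moves are covered by the movement of $x$. So the server pays at most twice the cost $\ALG$ of the simulated algorithm.

For a deterministic algorithm, \cref{lem:sets}(1) gives $\ALG\ge T/4$ and bounds \eqref{eq:opt} by $O(2^{-k})\ALG+2M$. Letting $T\to\infty$ shows that the ratio is $\Omega(2^k)$.

For a randomized algorithm, concatenate $N$ independent sequences from \cref{lem:sets}(2). Then $\mathbb E[\ALG]\ge NU/2$, while the expectation of \eqref{eq:opt} is $O(NU/\sqrt k)+N+M$. The number $U=U_T$ in that proof exceeds $\sqrt k$, so the term $N$ is absorbed. Letting $N\to\infty$ shows that the ratio is $\Omega(\sqrt k)$.

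Since $k=2^{2^{\Omega(n)}}$, both bounds follow from \cref{lem:equiv}.
\end{proof}

\section{Chasing Quasiconvex Functions}\label{sec:qc}

This section proves \cref{thm:qc} and does not depend on \cref{sec:main}. No request is identically infinite.

\subsection{Simpler Functions}

By Auerbach's lemma, every norm on $\R^d$ is within a factor $d$ of $\ell_\infty$ in a suitable basis. For the upper bound we therefore let $\|\cdot\|$ be the $\ell_\infty$-norm.

We may also assume that all requests are finite and $1$-Lipschitz. Replace $f$ by
\[g(x)=\min_y\max\{f(y),\|x-y\|\}.\]
Then $g\le f$ and $g$ is $1$-Lipschitz. It is quasiconvex, because $\{g\le c\}$ is the sum of $\{f\le c\}$ and a ball of radius $c$. From $x$, we can serve $f$ by a round trip to the minimizer $y$, at cost at most $3g(x)$.

Finally, the algorithm may cut a request $f$ into finitely many \emph{pieces} $\alpha_1f,\dots,\alpha_pf$, with positive coefficients summing to $1$, and may choose them adaptively. An offline path pays the same if it stays put during the pieces. The algorithm pays no more if it serves $f$ at the best of the positions that it used for the pieces.

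It remains to prove the following.

\begin{lemma}\label{lem:rec}
There are numbers $\gamma_0=1$ and $\gamma_d=O(d)\cdot\gamma_{d-1}$ with the following property. For $1$-Lipschitz quasiconvex requests on $\ell_\infty^d$, there is a deterministic algorithm that, started at any $x_0$, pays at most $\gamma_d(\|z_0-x_0\|+\cost(z))$ for every path $z$.
\end{lemma}

The case $d=0$ is trivial. We assume the lemma for $d-1$.

\subsection{Constructing a Recursive Algorithm}

The algorithm stays at $x_0$ until the first request $f$ with $f(x_0)>0$. From that request on it works in phases. Each phase has a center $x$ and a radius $\rho$, initially $x_0$ and $\rho_0=f(x_0)$.

A phase performs one \emph{test} for each coordinate $i$ and each integer $j$ with $|j|\le18$. The test moves to $x+2j\rho e_i$. From there it runs a fresh copy of the $(d-1)$-dimensional algorithm on the hyperplane through this point normal to $e_i$.

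The test ends when its own offline optimum reaches $100\rho$. This optimum is the infimum cost, on the test's requests, of a path in the hyperplane from the test's starting point. It depends continuously on the fraction of the current request that is used. So we can cut that request to reach $100\rho$ exactly and pass the remainder to the next test.

After the $37d$ tests, call a path \emph{cheap} if its cost during the phase is at most $\rho$. It may start anywhere. The phase ends in one of two ways.
\begin{itemize}
\item \emph{Shrink.} If some cheap path starts within $32\rho$ of $x$, take the endpoint of one such path as the new center, and halve $\rho$.
\item \emph{Expand.} Otherwise keep $x$ and double $\rho$.
\end{itemize}
In each test the recursive algorithm pays at most $100\gamma_{d-1}\rho$. Including travel, a phase costs $O(d\gamma_{d-1}\rho)$, whether or not it is completed.

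\begin{claim}
Each request is cut into finitely many pieces.
\end{claim}
\begin{proof}
Consider a completed phase that uses only pieces of one request $f$. Let $\alpha\le1$ be the fraction used by its first test. If the phase shrinks, some point $y$ within $33\rho$ of $x$ has $\alpha f(y)\le\rho$. The test starts within $69\rho$ of $y$, so staying there costs at most $70\rho$, a contradiction. Hence the phase expands. Its tests with $j=0$ show that $100\rho\le f(x)$. Since $x$ stays fixed and $\rho$ doubles, there are only finitely many such phases.
\end{proof}

Quasiconvexity is used only in the next lemma.

\begin{lemma}\label{lem:cluster}
In a completed phase, let $y$ be a cheap path that starts within $32\rho$ of $x$. Then every cheap path $z$ ends within $8\rho$ of the endpoint of $y$.
\end{lemma}
\begin{proof}
Cheap paths move at most $\rho$, so it suffices to show that the starting points are at distance $D\le6\rho$. Suppose $D>6\rho$. Let coordinate $i$ attain this distance, and assume by symmetry that $z$ starts above $y$ in this coordinate. Some tested hyperplane $\{p:p_i=a\}$ lies above the start of $y$ by more than $\rho$ and at most $3\rho$. Throughout the phase, the current points satisfy $y_i<a<z_i$, $a-y_i\le4\rho$, and
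\[\|z-y\|\le D+2\rho\le2(D-2\rho)\le2(z_i-y_i).\]

Let $p=(1-\lambda)y+\lambda z$ be the point where the segment meets the hyperplane. By quasiconvexity, $f(p)\le f(y)+f(z)$ for every piece $f$. When $y,z$ move to $y',z'$, we have
\[p'-p=(1-\lambda')(y'-y)+\lambda'(z'-z)+(\lambda'-\lambda)(z-y).\]
Let $\mu=\max\{\|y'-y\|,\|z'-z\|\}$. Coordinate $i$ of the left side is zero, so $|\lambda'-\lambda|(z_i-y_i)\le\mu$. It follows that $\|p'-p\|\le3\mu$. The path $p$ therefore costs at most $6\rho$ during the phase.

Also $\|p-y\|\le2(a-y_i)\le8\rho$. So $p$ is always within $41\rho$ of $x$, and hence of the test's starting point. The offline optimum of that test is then at most $47\rho$, contradicting the fact that it reached $100\rho$.
\end{proof}

\begin{proof}[Proof of \cref{lem:rec}]
Between phases, let $z$ denote the current point of the offline path, and define
\[\Phi=\max\{16\rho,\ 2\|z-x\|-16\rho\}.\]
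Suppose the path pays $\kappa$ during a completed phase of radius $\rho$. We claim that the change in $\Phi$ is at most $84\kappa-8\rho$. There are four cases.
\begin{enumerate}
\item The phase shrinks and $\kappa\le\rho$. By \cref{lem:cluster}, the new potential is $8\rho$. The old one was at least $16\rho$.
\item The phase shrinks and $\kappa>\rho$. The center moves at most $33\rho$, so the change is at most $74\rho+2\kappa$.
\item The phase expands and $z$ starts within $32\rho$ of $x$. Then $\kappa>\rho$, and the change is at most $16\rho+2\kappa$.
\item The phase expands and $z$ starts farther away. Doubling the radius lowers $\Phi$ by $16\rho$, and the motion of $z$ adds at most $2\kappa$.
\end{enumerate}
The claim holds in each case.

Let $B=\|z_0-x_0\|+\cost(z)$. The first request that is not zero at $x_0$ is $1$-Lipschitz, so $\rho_0\le B$. The initial potential is thus at most $18B$. The final potential is at least $16$ times the radius of the last, unfinished phase. Summing the claim shows that the radii of all phases add up to $O(B)$. The algorithm pays $O(d\gamma_{d-1})B$.
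\end{proof}

This proves the upper bound in \cref{thm:qc}.

\subsection{A Lower Bound for Deterministic Algorithms}

Fix any norm and a small $\eta>0$. By rescaling a basis, we choose coordinates in which a move $v$ costs at least $\max_k\eta^k|v_k|$ and at most $\kappa\sum_k\eta^k|v_k|$, where $\kappa$ does not depend on $\eta$. The algorithm starts at $0$. Let $\mu=3^{-d-1}$.

The adversary keeps signs $s\in\{\pm1\}^d$ such that the algorithm's position $x$ satisfies $s_kx_k\ge-\mu$ for all $k$. It flips $s_k$ whenever this fails. Coordinate $k$ must move at least $\mu$ for each flip, so $s_k$ flips at most $\ALG/(\mu\eta^k)$ times.

Each request charges $\eps$ on the open halfspace
\[\Bigl\{p:\sum_k3^ks_kp_k>-1\Bigr\}\]
and nothing elsewhere. It is quasiconvex and lower semicontinuous. At the algorithm's current position the sum is at least $-1/2$. So for small enough $\eps$, the algorithm pays at least $\eps$ in every step, whether it stays in the halfspace or leaves it.

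For each $\sigma\in\{\pm1\}^d$, keep an offline point whose $j$th coordinate is $\sigma_j$ if $\sigma_{<j}=s_{<j}$, and $0$ otherwise. If $\sigma$ first differs from $s$ at index $k$, the sum at this point is $\sum_{j<k}3^j-3^k<-1$. Thus only the point with $\sigma=s$ is charged, and the $2^d$ points together pay service cost at most $\ALG$.

A flip of $s_k$ changes only coordinates $j>k$, so it costs each point at most $\kappa d\eta^{k+1}$. The best point therefore pays at most
\[\bigl(2^{-d}+\kappa d^2\eta/\mu\bigr)\ALG+O(1).\]
Letting the sequence grow and then letting $\eta\to0$ completes the proof of \cref{thm:qc}.

\section{Discussions and Open Problems}\label{sec:open}

Without signs, size-based delays give a task system with $2^{n-1}$ states on every metric. With signs the ratio is still bounded in terms of $n$, but the effective number of states is triply exponential and depends on the metric. We have not determined the constants in the top exponents, and we make no claim about running times.

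Our lower bounds need an enormous aspect ratio, as \cref{thm:aspect} shows. The ratio on uniform metrics remains open. In particular, can a randomized algorithm achieve a ratio polynomial in $n$ there? The bipartite problem with convex delays, also raised in~\cite{GSU}, is not addressed here.

For quasiconvex functions, a gap remains between $2^d$ and $d^{O(d)}$. Our lower bound relies on the adversary knowing the algorithm's position, so randomized algorithms might achieve a ratio polynomial in $d$.

\end{document}
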